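# Short proofs of Fischler's theorems on palindromic prefixes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischler classified the infinite words whose palindromic prefix lengths satisfy $n_{i+1}\le 2n_i+1$, and applied this to the values of $\limsup n_{i+1}/n_i$. We prove the classification from one lemma about residues modulo a period, without his case analysis. We also reprove the applications. There his convergence argument for linear recurrences is replaced by a new exact statement: if $n_{i+1}\le 2n_i$ for all large $i$, then the large $n_i$ are, up to translation, the palindromic prefix lengths of a binary word in Fischler's class.

## 1. Introduction

### Definitions

Let $\mathcal A$ be an alphabet, finite or infinite, disjoint from the integers. For an infinite word $w=w_1w_2\cdots$, let $L(w)$ be the set of lengths of its palindromic prefixes. If $L(w)$ is infinite, list it as $0=n_1<n_2<\cdots$ and put
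$$\delta(w)=\limsup n_{i+1}/n_i .$$
Otherwise put $\delta(w)=\infty$. Call $w$ **abundant** if $L(w)$ is infinite and $n_{i+1}\le 2n_i+1$ for all $i$.

A function $\psi$ on the positive integers is **admissible** if $\psi(i)\in\mathcal A\cup\{1,\dots,i-1\}$ for all $i$. It generates words $\pi_i$ as follows. The word $\pi_1$ is empty, and $\pi_{i+1}$ is $\pi_i\psi(i)\pi_i$ if $\psi(i)$ is a letter, and $\pi_i\pi_{\psi(i)}^{-1}\pi_i$ otherwise. These are palindromic prefixes of a limit word $w_\psi$ (see §2).

We compute in the free group on $\mathcal A$. Whenever a sequence $(\pi_i)$ is given, $n_i$ denotes $|\pi_i|$. For a letter $a$ we set $\pi_a=a^{-1}$ and $n_a=-1$. The two rules then become one:
$$\pi_{i+1}=\pi_i\,\pi_{\psi(i)}^{-1}\,\pi_i,\qquad n_{i+1}=2n_i-n_{\psi(i)}. \tag{1}$$
Distinct subscripts $x$, whether letters or integers, give distinct elements $\pi_x$.

An index $t$ is a **jump** if $\psi(t)\ne t-1$. In particular $1$ is a jump. An admissible $\psi$ is **reduced** if, for any two consecutive jumps $t<t'$, the value $\psi(t')$ differs from $\psi(t)$ and is either a letter or an integer less than $t$.

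### The known results

The main theorem of [F1] is the following classification.

**Theorem A** (Fischler [F1, Theorems 4.12 and 4.14]).

1. *For admissible $\psi$, the words $\pi_i$ are all the palindromic prefixes of $w_\psi$ if and only if $\psi$ is reduced.*
2. *For an infinite word $w$ the following are equivalent: (i) $w$ is abundant; (ii) $w=w_\psi$ for an admissible $\psi$; (iii) $w=w_\psi$ for a reduced $\psi$. The reduced function in (iii) is unique.*

Let $\mathcal D$ be the set of values of $\delta$ on all words, and $\mathcal D_0$ its set of values on abundant words. Let $\mathcal D'$ consist of its values on characteristic Sturmian words (defined in §5.2), together with $1$, its value on periodic words with a palindromic period. Put $\gamma=(1+\sqrt5)/2$.

**Theorem B** (Fischler [F1, Corollary 1.5, Theorems 1.2 and 1.3]).

1. *Every non-periodic word has $\delta(w)\ge\gamma$, with equality for the Fibonacci word.*
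2. $\mathcal D=\mathcal D_0\sqcup(2,\infty]$.
3. $\mathcal D'\cap[1,\sqrt3]=\mathcal D_0\cap[1,\sqrt3]=\mathcal D\cap[1,\sqrt3]$.

Theorem A extends a construction of standard episturmian words due to Justin and Pirillo [JP]. Fischler's words were later related to rich words [GJWZ] and to extremal Fine–Wilf words [TZ], and the results are used in Diophantine approximation [F2, P]. The simplest complete proofs of Theorems A and B that I know of are the original ones.

### What is new

We prove both theorems in full, without using any result of [F1].

* **Theorem A.** The original proof uses four lemmas on palindromes [F1, Lemmas 5.1, 5.2, 5.4, 5.5] and then treats three cases in each direction. Here we restate "reduced" as the absence of a repeated value, and both directions come from one identity (Lemma 2). The harder direction is a single application of Lemma 1. Neither direction has cases.
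* **Theorem B.** The original proofs of parts 2 and 3 need the fact that two increasing solutions of the recurrence (1) are asymptotically proportional when $\delta<2$ [F1, Proposition 6.2]. This is shown in an appendix by bounding $i-\psi(i)$ and then contracting nested intervals. We remove that step, using Euclid's algorithm for part 3 and the following theorem for part 2.

**Theorem C.** *Suppose that $L(w)$ is infinite and $n_{i+1}\le 2n_i$ for all large $i$. Then there are an abundant word $w'$ over $\{a,b\}$ and an integer $c$ such that $L(w')$ and $L(w)-c$ differ in only finitely many elements. In particular $\delta(w')=\delta(w)$.*

Theorem C appears to be new. It also answers a question in [F1, §8] about the size of the alphabet (see §5.3).

Several ingredients are old. The link between palindromic prefixes and periods is standard; see [FGKK, §3]. Lemma 1 combines the ideas of [F1, Lemmas 5.4 and 5.6], and the useful point is that it holds down to length $d-1$. Inequality (3) is in [F1, Lemma 5.5] and [FGKK, Lemma 4]. Formula (4) is known for Sturmian words [BL]. The estimate in §5.4 is a rearrangement of the one in [F1, §9.4]. All of these are proved below.

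## 2. Preliminaries

Write $\tilde u$ for the reversal of $u$. A palindrome $R$ is a prefix of a palindrome $P$ if and only if it is a suffix of $P$. Suppose this holds and $R\neq P$. Then $P=uR=R\tilde u$ for a non-empty word $u$, so $P$ has period $|u|$, and
$$PR^{-1}P=uR\tilde u=P\tilde u\quad\text{is a palindrome with proper prefix }P. \tag{2}$$
The same is true of $PaP$ for a letter $a$. By induction, each $\pi_i$ generated by an admissible $\psi$ is a palindrome and a proper prefix of $\pi_{i+1}$. Thus $w_\psi$ is well defined.

Conversely, let $\pi_1,\pi_2,\dots$ be all the palindromic prefixes of a word $w$, and suppose that $n_{i+1}\le 2n_i+1$ for some $i$. Consider the copies of $\pi_i$ at the two ends of $\pi_{i+1}$. Either one letter separates them, or they overlap in a possibly empty central factor, which is a palindrome and a proper prefix of $\pi_i$. So (1) holds for exactly one $\psi(i)\in\mathcal A\cup\{1,\dots,i-1\}$. We say that this value is **read off** from $w$.

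**Lemma 1.** *Let $p<p+d$ be consecutive elements of $L=L(w)$, and let $m\in L$ satisfy $p+d\le m\le 2p+d$. Then $w_1\cdots w_m$ has period $d$, and*
$$n\in L\iff n\equiv p\pmod d\qquad\text{for } d-1\le n\le m .$$

*Proof.* The palindrome $w_1\cdots w_{p+d}$ has period $d$ and occurs at both ends of $w_1\cdots w_m$. The two occurrences share $2(p+d)-m\ge d$ positions, so any two positions at distance $d$ lie in a common occurrence. Hence $w_k=f(k)$ for $1\le k\le m$, where $f:\mathbb Z\to\mathcal A$ has period $d$.

Call $n$ *symmetric* if $f(k)=f(n+1-k)$ for all $k\in\mathbb Z$. This depends only on $n$ modulo $d$, and every symmetric $n\in[0,m]$ lies in $L$.

Conversely, every $n\in L\cap[d-1,m]$ is symmetric. Indeed, the identity holds for $k=1,\dots,n$. This covers all residues, except $k\equiv0$ when $n=d-1$, where the identity reads $f(0)=f(d)$.

So the class of $p+d$ is symmetric. No other class is, since it would give an element of $L$ strictly between $p$ and $p+d$. ∎

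## 3. Proof of Theorem A

A **collision** of $\psi$ is a pair of indices $j<i$ with $\psi(j)=\psi(i)$ and no jump strictly between $j$ and $i$. Put
$$u_l=\pi_{l+1}\pi_l^{-1}.$$
This is the prefix of the infinite word of length $n_{l+1}-n_l$.

**Lemma 2.**

(a) *An admissible function is reduced if and only if it has no collision.*

(b) *Let $j<i$, and suppose that (1) holds at the indices $j,\dots,i$. Then $(j,i)$ is a collision if and only if*
$$u_j=\dots=u_{i-1}\quad\text{and}\quad u_i=u_j^{\,i-j+1}.$$

*Proof.* (a) Starting at a jump $t$, the function takes the distinct values $\psi(t),t,t+1,\dots$ until the next jump $t'$, if there is one. So a collision can only end at a jump, and one ends at $t'$ exactly when $\psi(t')\in\{\psi(t)\}\cup\{t,\dots,t'-2\}$. Since $\psi(t')\ne t'-1$, avoiding this set is the condition in the definition of "reduced".

(b) Equation (1) at $l$ says that $\pi_l=u_l\pi_{\psi(l)}$. Also $\pi_l=u_{l-1}\pi_{l-1}$. Hence $\psi(l)=l-1$ if and only if $u_l=u_{l-1}$. When this holds for all $j<l<i$, we have
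$$u_i\,\pi_{\psi(i)}=\pi_i=u_j^{\,i-j}\pi_j=u_j^{\,i-j+1}\pi_{\psi(j)} .$$
Then $\psi(i)=\psi(j)$ if and only if $u_i=u_j^{\,i-j+1}$. ∎

**Proof of part 1.** By Lemma 2(a), we must show that $\psi$ has a collision if and only if some palindromic prefix of $w_\psi$ is missing from $(\pi_i)$.

*A collision gives a missing palindrome.* Let $(j,i)$ be a collision and put $u=u_j=u_{i-1}$. By (2), the word $u\pi_i=\pi_i\pi_{i-1}^{-1}\pi_i$ is a palindrome. It is a proper suffix of $\pi_{i+1}=u^{i-j+1}\pi_i$. So it is a palindromic prefix of length strictly between $n_i$ and $n_{i+1}$.

*A missing palindrome gives a collision.* Take the least $i$ such that $L=L(w_\psi)$ has an element strictly between $p=n_i$ and $m=n_{i+1}$. Let $p+d$ be the least such element. Since $m\le 2p+1$, Lemma 1 applies and gives $m=p+hd$ for an integer $h\ge2$. By (1),
$$p-hd=n_{\psi(i)}\ge-1 .$$
So the $h$ numbers $p-(h-1)d,\ \dots,\ p-d,\ p$ are all at least $d-1$. By Lemma 1 they are consecutive elements of $L$. By the minimality of $i$ they are $n_j,\dots,n_i$, where $j=i-h+1$.

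Thus $u_j,\dots,u_{i-1}$ all equal the prefix $u$ of length $d$. The prefix $u_i$ has length $hd$, and it equals $u^h$ because $\pi_{i+1}$ has period $d$. By Lemma 2(b), $(j,i)$ is a collision. ∎

**Proof of part 2.** If $w$ is abundant, the function read off from $w$ generates all its palindromic prefixes. It is therefore reduced by part 1, which proves (i)⇒(iii). The implication (iii)⇒(ii) is trivial.

Suppose $w=w_\psi$. Any $p\in L(w)$ satisfies $|\pi_i|\le p<|\pi_{i+1}|$ for some $i$. The next element of $L(w)$ is then at most $|\pi_{i+1}|\le 2p+1$. This proves (ii)⇒(i).

Finally, if $w=w_\psi$ with $\psi$ reduced, then part 1 shows that $\psi$ is the function read off from $w$. So it is unique. ∎

The first half of the proof of part 1 used (1) only at the indices $j,\dots,i$. It therefore also shows:

> **(∗)** If $\psi(i)$ is read off from $w$ for all $i\ge i_0$, then $\psi$ has no collision $(j,i)$ with $j\ge i_0$.

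## 4. Proof of Theorem C

The word $a^\omega$ has palindromic prefixes of every length, so it can supply any initial lengths that the recurrence needs. We translate the lengths so that the smallest one needed becomes $-1$, the length assigned to $\pi_b$.

Choose $i_0$ with $n_{i+1}\le 2n_i$ for $i\ge i_0$. For these $i$ read off $\psi(i)$ from $w$; it is an integer. Choose $N\ge i_0$ for which $J=\psi(N)$ is smallest, and put $K=n_N-n_J\geq 1$. Define $\sigma$ on the integers $j\ge J$ by
$$\sigma(J)=b,\qquad \sigma(j)=n_j-n_J\quad(J<j\le N),\qquad \sigma(j)=K+j-N\quad(j\ge N).$$
The map $\sigma$ is injective, is increasing for $j>J$, and translates $[N,\infty)$ onto $[K,\infty)$.

Define an admissible function $\psi'$ over $\{a,b\}$ as follows. Its first $K-1$ values are the first $K-1$ terms of $a,1,2,3,\dots$. Its remaining values are
$$\psi'(\sigma(i))=\sigma(\psi(i))\qquad(i\ge N).$$

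*The function $\psi'$ is reduced.* We have $\psi'(K)=b$, so $K$ is a jump and $\psi'$ is injective on $[1,K]$. A collision of $\psi'$ must therefore have the form $(\sigma(j),\sigma(i))$ with $N\le j<i$. This means that $\sigma(\psi(j))=\sigma(\psi(i))$, and that $\sigma(\psi(l))=\sigma(l)-1=\sigma(l-1)$ for $j<l<i$. Since $\sigma$ is injective, $(j,i)$ would be a collision of $\psi$, contrary to (∗).

*The lengths are translated.* Let $n'_l$ be the lengths generated by $\psi'$. Then $n'_b=-1$, and $n'_l=l-1$ for $1\le l\le K$. With $c=n_J+1$, this gives
$$n'_{\sigma(j)}=n_j-c$$
for $J\le j\le N$. The equality extends to all $j\ge J$ by induction, because for $i\ge N$ we have $J\le\psi(i)<i$ and
$$n'_{\sigma(i+1)}=2n'_{\sigma(i)}-n'_{\sigma(\psi(i))}=2(n_i-c)-(n_{\psi(i)}-c)=n_{i+1}-c .$$

By Theorem A, the word $w'=w_{\psi'}$ is abundant and $L(w')=\{n'_l:l\ge1\}$. ∎

**Example.** The Tribonacci word has $\psi(i)=i-3$ for $i\ge4$, with lengths $0,1,3,7,14,27,51,\dots$. Taking $N=4$ and $J=1$ gives
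$$w'=a^6b\,a^{12}b\,a^{10}b\,a^{12}b\,a^6\cdots,\qquad L(w')=\{0,1,\dots,6,13,26,50,\dots\}.$$

## 5. Proof of Theorem B

### 5.1. The golden ratio

Let $L(w)$ be infinite. For $i\ge2$,
$$n_{i+1}-n_i\ne n_i-n_{i-1}\quad\Longrightarrow\quad n_{i+1}>n_i+n_{i-1}. \tag{3}$$
Indeed, if $n_{i+1}\le n_i+n_{i-1}$, apply Lemma 1 with $p=n_{i-1}$, $p+d=n_i$ and $m=n_{i+1}$. It shows that the successor of $n_i$ in $L(w)$ is $n_i+d$.

If $n_{i+1}-n_i=d$ for all large $i$, then arbitrarily long prefixes of $w$ have period $d$, and $w$ is periodic. For non-periodic $w$, (3) therefore shows that the ratios $r_i=n_{i+1}/n_i$ satisfy $r_i>1+1/r_{i-1}$ infinitely often. Since $\gamma=1+1/\gamma$, one of $r_{i-1},r_i$ exceeds $\gamma$ each time. Hence $\delta(w)\ge\gamma$. The value for the Fibonacci word is computed next.

### 5.2. Sturmian recurrences

**Lemma 3.** *Suppose that $\psi(i)$ is read off from $w$ for all $i\ge t_0$, and that the jumps in this range form an infinite sequence $t_0<t_1<\cdots$ with $\psi(t_k)=t_{k-1}-1$ for $k\ge2$. Put $U_k=u_{t_k}$, $q_k=|U_k|$ and $s_k=t_k-t_{k-1}$. Then $U_k=U_{k-1}^{s_k}U_{k-2}$ for $k\ge2$, and*
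$$\delta(w)=1+\limsup\frac{q_k}{q_k+q_{k-1}} . \tag{4}$$

*Proof.* As in Lemma 2(b), $u_i=U_k$ for $t_k\le i<t_{k+1}$. So for $k\ge2$,
$$U_k=\pi_{t_k}\pi_{t_{k-1}-1}^{-1}=\bigl(u_{t_k-1}\cdots u_{t_{k-1}}\bigr)\,u_{t_{k-1}-1}=U_{k-1}^{s_k}U_{k-2}.$$
Hence $q_k\to\infty$ and $n_{t_k}-n_{t_{k-1}}=s_kq_{k-1}=q_k-q_{k-2}$. Thus $n_{t_k}-q_k-q_{k-1}$ is constant for $k\ge1$. On the range $t_k\le i<t_{k+1}$, the ratio $n_{i+1}/n_i=1+q_k/n_i$ is largest at $i=t_k$. This gives (4). ∎

Up to exchanging the two letters, the **characteristic Sturmian words** are the limits of the *standard sequences*
$$U_0=a,\qquad U_1=a^{s_1}b,\qquad U_k=U_{k-1}^{s_k}U_{k-2}\quad(k\ge2),$$
where the $s_k$ are arbitrary positive integers [L, Chapter 2].

Given $(s_k)$, put $t_0=1$ and $t_k=t_{k-1}+s_k$. Define $\psi(t_0)=a$, $\psi(t_1)=b$, $\psi(t_k)=t_{k-1}-1$ for $k\ge2$, and $\psi(i)=i-1$ elsewhere. This function is reduced, so by Theorem A it is the function read off from $w_\psi$. We have $u_{t_0}=a$ and $u_{t_1}=a^{s_1}b$. By Lemma 3, the prefixes $u_{t_k}$ of $w_\psi$ form the given standard sequence.

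Thus every characteristic Sturmian word is abundant and satisfies (4). The word $a^\omega$ is abundant and has $\delta=1$. Consequently
$$\mathcal D'\subseteq\mathcal D_0\subseteq\mathcal D\cap[1,2]. \tag{5}$$

The ratios $x_k=q_k/q_{k-1}$ satisfy $x_k=s_k+1/x_{k-1}$, so (4) gives the following elements of $\mathcal D'$.

| $(s_k)$ | $\limsup x_k$ | $\delta$ |
|---|---|---|
| $1,1,1,\dots$ (Fibonacci word) | $\gamma$ | $\gamma$ |
| $1,2,1,2,\dots$ | $1+\sqrt3$ | $\sqrt3$ |
| $1,2,3,\dots$ | $\infty$ | $2$ |

The first row completes the proof of part 1. ∎

### 5.3. Proof of part 2

Theorem C gives $\mathcal D\cap[1,2)\subseteq\mathcal D_0$. Since $2\in\mathcal D'$, it follows from (5) that $\mathcal D\cap[1,2]=\mathcal D_0$. Also $\delta(ab^\omega)=\infty$.

For real $\alpha>2$ we use a variant of the construction in [F1, §2.2]. Define palindromes
$$P_1=a,\qquad P_{i+1}=P_i\,b^{m_i}P_i,\qquad m_i=\lfloor(\alpha-2)|P_i|\rfloor+i .$$
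The $m_i$ increase strictly, so $b^{m_i}$ is the unique longest run of $b$'s in $P_{i+1}$. A palindromic prefix of $P_{i+1}$ longer than $P_i$ ends in $a$, so it contains this run. By uniqueness the run lies at its centre, so the prefix is $P_{i+1}$. The limit word therefore has $\delta=\lim|P_{i+1}|/|P_i|=\alpha$. ∎

All the words constructed here are binary. So for every $p\ge2$, the values of $\delta$ on words with at most $p$ letters form the whole of $\mathcal D$, and its values on abundant such words form the whole of $\mathcal D_0$. This answers the question about these sets in [F1, §8].

### 5.4. Proof of part 3

By (5), and since $\sqrt3\in\mathcal D'$, it suffices to show that $\delta(w)<\sqrt3$ implies $\delta(w)\in\mathcal D'$.

Choose $i_0\ge2$ with $n_{i+1}<\sqrt3\,n_i$ for $i\ge i_0$, and read off the integers $\psi(i)$ for these $i$. By (1), the jumps are the indices at which the hypothesis of (3) holds. If there are finitely many, then $n_{i+1}-n_i$ is eventually constant and $\delta(w)=1$. So assume there are infinitely many.

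Let $t<t'$ be consecutive jumps with $t>i_0$. We claim that $\psi(t')=t-1$. Write $x,y,z$ for $n_{t-2},n_{t-1},n_t$. By (3) at $t$ and the choice of $i_0$,
$$y+z<n_{t+1}<\sqrt3\,z,\qquad z<\sqrt3\,y .$$
By (3) at $t-1$, either $x=2y-z$ or $x<z-y$. Now
$$
\begin{aligned}
(2-\sqrt3)(y+z)-(2y-z)&=\sqrt3\,(\sqrt3\,z-y-z)>0,\\
(2-\sqrt3)(y+z)-(z-y)&=(\sqrt3-1)(\sqrt3\,y-z)>0 .
\end{aligned}
$$
In either case,
$$n_{t-2}<(2-\sqrt3)(y+z)<(2-\sqrt3)\,n_{t'}<2n_{t'}-n_{t'+1}=n_{\psi(t')} .$$
Thus $\psi(t')\ge t-1$. The values $t,\dots,t'-2$ are taken at $t+1,\dots,t'-1$, so (∗) excludes them. The value $t'-1$ is excluded because $t'$ is a jump. This proves the claim.

Lemma 3 now applies to the jumps beyond $i_0$. So $\delta(w)$ is given by (4), for positive integers satisfying $q_k=s_kq_{k-1}+q_{k-2}$ when $k\ge2$.

Run Euclid's algorithm on $q_2>q_1$. List its non-zero remainders in increasing order, follow them by $q_1,q_2,q_3,\dots$, and divide every term by $\gcd(q_1,q_2)$. We obtain integers $1=q'_0<q'_1<\cdots$ with
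$$q'_k=s'_kq'_{k-1}+q'_{k-2}\qquad(k\ge2)$$
for positive integers $s'_k$. With $s'_1=q'_1-1$, these are the lengths of the standard sequence defined by $(s'_k)$. The right side of (4) is unchanged by scaling or by shifting the index. Hence the limit of this standard sequence is a characteristic Sturmian word with the same value of $\delta$ as $w$. ∎

Fischler's description of the smallest elements of $\mathcal D$ [F1, Theorem 1.4] follows, as in his paper, by combining part 3 with Cassaigne's results on the Sturmian spectrum [C].
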